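\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\w}{\wedge}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{A short proof of the freeness of the nerves of orientals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set with complicial identities is a simplicial set with partial
binary operations, called wedges, which satisfy seven equational
axioms. Steiner showed that the nerves of the orientals are the free
structures of this kind on one generator. We give a short
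self-contained proof of his theorem. It adjoins one wedge at a time,
and it needs no canonical forms, iterated wedges or cones.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Street's orientals $\Or_0,\Or_1,\ldots$ play the part of the
simplexes among strict $\omega$-categories~\cite{Str}: by mapping them
into a strict $\omega$-category one obtains a simplicial set, its
\emph{nerve}. The extra structure carried by nerves has been
characterised by Verity~\cite{V}, using thin elements, and by
Steiner~\cite{SteN}, using \emph{wedge} operations subject to equations
called \emph{complicial identities}. The second characterisation builds
on the main theorem of~\cite{SteU}, which says that the nerve
of~$\Or_n$ is the free set with complicial identities on the identity
morphism~$\iota_n$. Our purpose is to give a simpler proof of that
theorem.

The only earlier proof known to us is the one in~\cite{SteU}. It writes
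each element of the nerve in a canonical form, which is an iterated
composite of iterated wedges. It then works out, from the axioms, when
such expressions exist, what their faces are, when they collapse, and
when they are themselves wedges. A morphism out of the nerve is finally
assembled from maps of varying degrees by means of a cone construction.

None of these steps is needed here. An element~$x$ of the nerve is an
integer combination of non-decreasing words. If it is not a single
word, then we divide its words into two classes, so that $x=x^++x^-$,
and for a suitable~$k$ we form
$$hx=\e_{k-1}x^++\e_k x^-.$$
This is a wedge whose $k$th face is~$x$. Every other face is either of
smaller \emph{type} than~$x$ or a lower-dimensional wedge of the same
kind. The value of a morphism at~$x$ is therefore forced, by an
induction on type which starts from the standard simplicial set
$\Delta[n]$. To see that the forced values do give a morphism, we only
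ever have to examine a single wedge, and each case is settled by the
axiom which governs it.

Several ingredients are taken from earlier work. The description by
words comes from~\cite{SteO}, as does the idea of factorising an element
by dividing up its words. The formula which turns a sum into a wedge is
stated by Maehara \cite[Section~1.2]{M}. We also follow him in attaching
simplexes together with wedges, in an order governed by numerical
invariants of their words. He does this to show that the nerve
of~$\Or_n$ is a complicial anodyne extension of $\Delta[n]$; see also
Gagna, Ozornova and Rovelli~\cite{GOR}. (To deduce freeness from that
result one would need horn fillers in an arbitrary set with complicial
identities, and their known construction passes through~\cite{SteN}.)
From~\cite{SteU} we keep the strategy of extending a partial morphism
while tracking the images of the wedge operations. Moreover, our~$x^+$
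is a variant of the morphism $\beta x$ of that paper, and our types are
modelled on its terminus, its corank and the stages of its canonical
form. What is added here is a choice of splitting which reaches
$\Delta[n]$ without cones, and the extension argument of
Section~\ref{S5}, which replaces the calculus of canonical forms. Every
result that we use is proved below.

The paper is arranged as follows. Section~\ref{S2} describes the nerves
of the orientals in terms of words. In Section~\ref{S3} we restate the
complicial identities as rules for recognising wedges, and we check
these rules in the nerves. In Section~\ref{S4} we define types and
construct the wedges $hx$. Section~\ref{S5} contains the extension
argument and the main theorem (Theorem~\ref{T5.5}).

\section{Orientals and words} \label{S2}

In this section we set up the model of the nerves in which the theorem
is stated, and we prove two elementary facts about it.

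Let $\Z\Delta(n)$ be the augmented chain complex of the $n$-simplex. Its
basis elements are the symbols $[a_0,\ldots,a_d]$ with
$0\leq a_0<\ldots<a_d\leq n$, the boundary is the usual alternating sum,
and each $[a_0]$ has augmentation~$1$. Let $\Z\Delta(m,n)$ be the group
of chain maps $\Z\Delta(m)\to\Z\Delta(n)$. We call a chain
\emph{nonnegative} if all its coefficients are nonnegative, and we call
a chain map nonnegative if its values on basis elements are
nonnegative. The nonnegative augmentation-preserving chain maps form a
subset $\Or(m,n)$ of $\Z\Delta(m,n)$. As in \cite{SteO,SteU}, the nerve
of~$\Or_n$ is identified with the graded set $\Or(-,n)$. We fix~$n$
throughout.

A \emph{word} of dimension~$m$ is a non-decreasing sequence
$\alpha=(\alpha_0,\ldots,\alpha_m)$ in $\{0,\ldots,n\}$; we call
$\alpha_i$ the \emph{letter} in \emph{position}~$i$. A word is regarded
as a member of $\Or(m,n)$ by the formula
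$$\alpha[a_0,\ldots,a_d]=[\alpha_{a_0},\ldots,\alpha_{a_d}],$$
where a symbol with a repeated entry is zero. In particular
$\iota_n=(0,\ldots,n)$. The following standard fact is
\cite[Theorem~4.1]{SteO}.

\begin{proposition} \label{P2.1}
A member of $\Z\Delta(m,n)$ is determined by its values on the basis
elements beginning with~$0$. The $m$-dimensional words form a basis for
$\Z\Delta(m,n)$.
\end{proposition}

\begin{proof}
If $a_0>0$, then $[a_0,\ldots,a_d]$ differs from $\d[0,a_0,\ldots,a_d]$
by a combination of basis elements beginning with~$0$. This gives the
first statement.

The pairs $(a,b)$ of basis elements for $\Z\Delta(m)$ and $\Z\Delta(n)$
with equal dimensions and with $a_0=0$ correspond bijectively to the
words~$\alpha$: let $b$ list the distinct letters of~$\alpha$, and let
$a$ list the positions where they first occur. Write $c_\alpha(x)$ for
the coefficient of~$b$ in $xa$. The homomorphism
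$x\mapsto(c_\alpha(x))_\alpha$ is injective by the first statement. We
have $c_\alpha(\alpha)=1$, and a word~$\beta$ has $c_\alpha(\beta)=0$
unless $\beta_i\geq\alpha_i$ for all~$i$. The images of the words thus
form a unitriangular matrix, so they are a basis for the target, and the
second statement follows.
\end{proof}

By the \emph{words of~$x$} we mean those with non-zero coefficients
in~$x$. A chain map preserves the augmentation when its coefficients add
up to~$1$. The face operation~$\d_i$ deletes the letter in position~$i$
from each word, and the degeneracy operation~$\e_i$ repeats it. Each
value of $\d_i x$ or $\e_i x$ on a basis element is zero or is such a
value of~$x$, so we have simplicial sets
$$\Delta[n]\subset\Or(-,n)\subset\Z\Delta(-,n).$$
Here $\Delta[n]$ is the set of words, which is the free simplicial set
on~$\iota_n$. Note that $x\in\im\e_i$ if and only if
$\alpha_i=\alpha_{i+1}$ for every word~$\alpha$ of~$x$.

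The second fact is a form of \cite[Propositions 5.6 and~5.7]{SteO}. We
prove it by the extremal argument of \cite[Theorem~4.1]{SteU}.

\begin{proposition} \label{P2.2}
Let $x$ be a non-zero nonnegative chain map, and let $l$ be the smallest
letter in its words. Then $[l]$ has a positive coefficient in $x[0]$.
\end{proposition}

\begin{proof}
Let $y$ be the part of~$x$ formed by the words beginning with~$l$. For
every basis element~$a$, the terms beginning with~$l$ are the same in
$ya$ as in $xa$, so their coefficients are nonnegative. By
Proposition~\ref{P2.1} there is a basis element $a=[0,a_1,\ldots,a_d]$
with $ya\neq0$; choose one with $d$ minimal. All the terms of $ya$ begin
with~$l$, so $ya$ is nonnegative, and it is enough to show that $d=0$.

Suppose that $d>0$. By minimality $\d(ya)=y[a_1,\ldots,a_d]$, so the
terms of $\d(ya)$ beginning with~$l$ have nonnegative coefficients. Take
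a term $[l,b_1,\ldots,b_d]$ of $ya$ with $b_1$ maximal. Then
$[l,b_2,\ldots,b_d]$ can arise from a term of $ya$ only by deletion of
the entry following~$l$. Its coefficient in $\d(ya)$ is therefore
negative, which is a contradiction.
\end{proof}

\section{Complicial identities and flatness} \label{S3}

In this section we recall the axioms of \cite[Definition~6.1]{SteU}, put
them into the form in which they will be used, and verify them in
$\Or(-,n)$.

\begin{definition} \label{D3.1}
A \emph{simplicial set with wedges} is a simplicial set~$U$ with an
element $x\w_i y\in U_{m+1}$ for all $0\leq i<m$ and all $x,y\in U_m$
satisfying $\d_i x=\d_{i+1}y$, such that
\begin{equation} \label{E3.1}
\d_{i+2}(x\w_i y)=x,\qquad \d_i(x\w_i y)=y.
\end{equation}
It is a \emph{set with complicial identities} if it also satisfies the
following axioms. In (5)--(7), the existence of either side is to imply
the existence of the other side and the equality.

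(1) The face $\d_j(x\w_i y)$ is $\d_j x\w_{i-1}\d_j y$ for $j<i$, and is
$\d_{j-1}x\w_i\d_{j-1}y$ for $j\geq i+3$.

(2) $\e_i x=\e_i\d_{i+1}x\w_i x$ and $\e_{i+1}x=x\w_i\e_i\d_i x$ for
$0\leq i<\dim x$.

(3) $A=(\d_{i+2}b\w_i y)\w_{i+1}\d_{i+1}A$ for $A=b\w_i(y\w_i z)$.

(4) $A=\d_{i+2}A\w_i(y\w_i\d_i c)$ for $A=(x\w_i y)\w_{i+1}c$.

(5) $[x\w_i\d_{i+1}(y\w_i z)]\w_i(y\w_i z)
=(x\w_i y)\w_{i+1}[\d_{i+1}(x\w_i y)\w_i z]$.

(6) For $A=\d_{i+2}[(x\w_{i+1}y)\w_{i+1}(y\w_i z)]$,
$$A\w_i(w\w_{i+1}\d_i A)=(\d_{i+3}A\w_i w)\w_{i+2}A.$$

(7) $(x\w_i y)\w_j(z\w_i w)=(x\w_{j-1}z)\w_i(y\w_{j-1}w)$ for
$i\leq j-3$.

A \emph{morphism} is a simplicial map which preserves wedges.
\end{definition}

\begin{definition} \label{D3.2}
An element~$v$ of a simplicial set with wedges is \emph{flat at~$k$},
where $0<k<\dim v$, if it is in the image of~$\w_{k-1}$.
By~\eqref{E3.1}, this is equivalent to
\begin{equation} \label{E3.2}
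v=\d_{k+1}v\w_{k-1}\d_{k-1}v.
\end{equation}
An element is \emph{crossed at~$k$} if it can be written as
$\d_{k+1}(p\w_k q)$ with $p$ flat at $k+1$ and $q$ flat at~$k$.
\end{definition}

The axioms amount to the following rules. Their necessity is essentially
contained in \cite[Lemmas 7.5, 7.6 and~7.8]{SteU}.

\begin{proposition} \label{P3.3}
A simplicial set with wedges is a set with complicial identities if and
only if the following rules hold, where $v=p\w_{k-1}q$ is an arbitrary
wedge.
\begin{itemize}
\item[(F1)] The face $\d_i v$ is flat at $k-1$ for $i<k-1$, and is flat
at~$k$ for $i>k+1$.
\item[(F2)] If $x\in\im\e_{j-1}\cup\im\e_j$ and $0<j<\dim x$, then $x$
is flat at~$j$.
\item[(F3)] If $q$ is flat at~$k$, then $v$ is flat at $k+1$.
\item[(F4)] If $p$ is flat at $k-1$, then so is~$v$.
\item[(F5)] If $p$ and~$q$ are flat at~$j$, where $j=k-1$ or $j=k$, then
so is $\d_k v$.
\item[(F6)] If $p$ is crossed at~$k$ and $q$ is flat at $k+1$, then $v$
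is flat at $k+2$. If $p$ is flat at $k-2$ and $q$ is crossed at $k-2$,
then $v$ is flat at $k-2$.
\item[(F7)] If $p$ and~$q$ are flat at~$j$, then $v$ is flat at~$j$ when
$j\leq k-3$, and is flat at $j+1$ when $j\geq k+2$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume the axioms. Rules (F1)--(F4) and (F7) are read off from the
axioms with the same numbers.

For (F5) with $j=k$, put $i=k-1$, $p=x\w_i p'$ and $q=y\w_i z$. The
existence of~$v$ forces $p'=\d_{i+1}q$, so $v$ is the left side of~(5),
and the right side shows that $\d_k v\in\im\w_i$. For $j=k-1$, put
$i=k-2$; then $v$ is in the same way the right side of~(5), and the left
side shows that $\d_k v\in\im\w_i$.

For (F6), the existence of $(x\w_{i+1}y)\w_{i+1}(y'\w_i z)$ forces
$y=y'$, so the elements~$A$ in~(6) are precisely those crossed at $i+1$.
The existence of $A\w_i(w\w_{i+1}w')$ forces $w'=\d_i A$, and that of
$(w'\w_i w)\w_{i+2}A$ forces $w'=\d_{i+3}A$. Hence $v$ is the left side
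of~(6) with $i=k-1$ in the first case, and the right side with $i=k-3$
in the second. The other side gives the conclusion.

Now assume the rules. By~\eqref{E3.2}, an equation $B=p\w_l q$ holds
once we know that $B$ is flat at $l+1$, that $\d_{l+2}B=p$ and that
$\d_l B=q$. For each axiom except~(5), take $B$ to be the side known to
exist. Its flatness is given by the rule with the same number. Its two
faces are given by the simplicial identities and~\eqref{E3.1} in (1)
and~(2), and by \eqref{E3.1} and~(1) in the other cases. Explicitly,
$\d_{i+3}A=\d_{i+2}b\w_i y$ in~(3), and $\d_i A=y\w_i\d_i c$ in~(4).
In~(6), the operations $\d_{i+4},\d_{i+2}$ take the left side to the
factors of the right side, and $\d_{i+2},\d_i$ take the right side to
the factors of the left side. In~(7) the same is true of $\d_{i+2},\d_i$
and $\d_{j+2},\d_j$ respectively.

Each side of~(5) exists if and only if $\d_i x=\d_{i+1}y$ and
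$\d_i y=\d_{i+1}z$. The left side~$B$ is flat at $i+2$ by~(F3), and
$\d_{i+3}B=x\w_i y$ by~(1). By~(F5) the face $\d_{i+1}B$ is flat at
$i+1$, so
$$\d_{i+1}B=\d_{i+1}\d_{i+3}B\w_i\d_i\d_i B=\d_{i+1}(x\w_i y)\w_i z.$$
Thus $B$ is equal to the right side.
\end{proof}

\begin{proposition} \label{P3.4}
In a set with complicial identities, if $0<k<\dim x-1$ and $x$ is flat
at $k$ or at $k+1$, then $x$ is crossed at~$k$.
\end{proposition}

\begin{proof}
Axiom~(2) gives
$$x=\d_{k+1}(\e_k\d_{k+1}x\w_k x)=\d_{k+1}(x\w_k\e_k\d_k x),$$
and the factors in $\im\e_k$ are flat at both $k$ and $k+1$.
\end{proof}

We turn to the nerves. Let $p,q$ be members of $\Z\Delta(m,n)$ with
$\d_{k-1}p=\d_k q=e$. Their wedge is defined by
$$p\w_{k-1}q=\e_k p-\e_{k-1}^2e+\e_{k-1}q.$$
The simplicial identities give~\eqref{E3.1}, and for $v=p\w_{k-1}q$ they
also give
\begin{gather}
v=\e_k(p-\e_{k-1}\d_{k-1}p)+\e_{k-1}q
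 =\e_k p+\e_{k-1}(q-\e_{k-1}\d_k q), \label{E3.3}\\
\d_k v=p-\e_{k-1}e+q. \label{E3.4}
\end{gather}

\begin{proposition} \label{P3.5}
Let $x\in\Z\Delta(m,n)$ and $0<j<m$. Then $x$ is flat at~$j$ if and only
if each of its words has $\alpha_{j-1}=\alpha_j$ or
$\alpha_j=\alpha_{j+1}$. If this is so, then $\e_i x$ is flat at~$j$ for
$i\geq j$ and is flat at $j+1$ for $i\leq j$.
\end{proposition}

\begin{proof}
The condition is necessary by the definition of the wedge. For
sufficiency, the operation $x\mapsto\d_{j+1}x\w_{j-1}\d_{j-1}x$ is
linear, and it acts on the letters in positions $j-1,j,j+1$ by
$$(\lambda,\mu,\nu)\mapsto
 (\lambda,\mu,\mu)-(\mu,\mu,\mu)+(\mu,\mu,\nu).$$
It therefore fixes the words with $\lambda=\mu$ or $\mu=\nu$. The last
statement is now clear word by word.
\end{proof}

This criterion is also in \cite[Section~1.2]{M}. It shows that flatness
at~$j$ passes to sums and differences, and to any part of a chain map
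obtained by selecting some of its words.

\begin{proposition} \label{P3.6}
With these wedges, $\Z\Delta(-,n)$ and $\Or(-,n)$ are sets with
complicial identities. A member of $\Or(-,n)$ is flat at~$j$ in one of
them if and only if it is flat at~$j$ in the other.
\end{proposition}

\begin{proof}
We check the rules in $\Z\Delta(-,n)$ by using Proposition~\ref{P3.5}.
Rules (F1) and~(F2) are clear for words. Rules (F3) and~(F4) follow from
the two expressions in~\eqref{E3.3}, and (F5) follows from~\eqref{E3.4}.

The operation $\e_{k-1}\d_{k-1}$ alters only position $k-1$ of a word,
the operation $\e_{k-1}\d_k$ alters only position~$k$, and both fix the
words with $\alpha_{k-1}=\alpha_k$. In the situation of~(F7), therefore,
$p-\e_{k-1}\d_{k-1}p$ is flat at~$j$, and \eqref{E3.3} gives the rule.
If $p$ is crossed at~$k$, then by~\eqref{E3.4} each of its words is flat
at $k$ or $k+1$; so each of them is flat at $k+1$ or has
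$\alpha_{k-1}=\alpha_k$, and $p-\e_{k-1}\d_{k-1}p$ is flat at $k+1$.
Likewise, if $q$ is crossed at $k-2$, then each of its words is flat at
$k-2$ or has $\alpha_{k-1}=\alpha_k$, and $q-\e_{k-1}\d_k q$ is flat at
$k-2$. Both parts of~(F6) now follow from~\eqref{E3.3}.

Next let $v=p\w_{k-1}q$ with $p,q\in\Or(-,n)$. The coefficients of~$v$
add up to~$1$. If a basis element~$a$ omits $k+1$ or $k-1$, then $va$ is
a value of $p$ or~$q$ on a basis element. Otherwise $(\e_{k-1}^2e)a=0$,
so that $va=(\e_k p)a+(\e_{k-1}q)a$. Hence $v\in\Or(-,n)$. Thus
$\Or(-,n)$ is closed under all the operations and inherits the axioms.
The statement on flatness follows from~\eqref{E3.2}.
\end{proof}

\section{Types} \label{S4}

In this section we filter $\Or(-,n)$ by a well-ordered set, and we
exhibit each element outside $\Delta[n]$ as the middle face of a wedge.

\begin{definition} \label{D4.1}
Let $x$ be a member of $\Or(m,n)$ which is not a word, so that it has at
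least two words. Let $t$ be the largest letter which does not occupy the
same set of positions in all the words of~$x$, and let $r$ be the first
position in which $t$ occurs in any of them. Write
$$x=x^++x^-,$$
where $x^+$ is the part formed by the words with $\alpha_r=t$. Let $k$
be the least integer with $0\leq k\leq r$ such that
$\alpha_k=\ldots=\alpha_r$ for every word~$\alpha$ of~$x^-$. The
\emph{type} of~$x$ is the triple $(t,m-r,k)$.

Types are ordered lexicographically. The words are given one further
type, smaller than all the triples.
\end{definition}

The letters greater than~$t$ form a final segment, possibly empty, which
is common to all the words of~$x$. In a word of~$x^+$ the letter~$t$
occupies exactly the positions from~$r$ up to that segment. In a word
of~$x^-$ we have $\alpha_r<t$. By the choice of $t$ and~$r$, neither
$x^+$ nor~$x^-$ is zero.

\begin{proposition} \label{P4.2}
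In Definition~\ref{D4.1} we have $k\geq1$, and the chain map
$$hx=\e_{k-1}x^++\e_k x^-$$
belongs to $\Or(m+1,n)$. It satisfies $\d_k hx=x$ and $hx=p\w_{k-1}q$,
where
\begin{equation} \label{E4.1}
p=\e_{k-1}\d_k x^++x^-,\qquad q=x^++\e_{k-1}\d_{k-1}x^-.
\end{equation}
\end{proposition}

\begin{proof}
Let $a$ be a basis element for $\Z\Delta(m)$. If $a$ contains~$r$, say
$a_i=r$, then $x^+a$ consists of the terms $[b_0,\ldots,b_d]$ of $xa$
with $b_i=t$, and $x^-a$ consists of those with $b_i<t$. So both are
nonnegative. This has two consequences.

First, $x^-a$ is nonnegative whenever $a$ contains~$k$. Indeed $x^-a=0$
if $a$ contains another of the positions $k,\ldots,r$, and otherwise we
can replace $k$ by~$r$ without changing $x^-a$.

Second, $x^+a$ is nonnegative for every~$a$. If $a$ contains a position
occupied by~$t$ in the words of~$x^+$, then we can replace the first
such position by~$r$ without changing $x^+a$. If it does not, then
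inserting $r$ into~$a$ merely inserts~$t$ into each term of $x^+a$,
leaving the coefficients as they are.

By Proposition~\ref{P2.2} the nonnegative chain $x^+[0]$ is non-zero, so
the sum of the coefficients of~$x^+$ is positive. This sum is the
coefficient of~$[t]$ in $x[r]$, a nonnegative chain of augmentation~$1$;
hence $x[r]=[t]$. Applying Proposition~\ref{P2.2} to $\d_0^r x$, we see
that no word of $\d_0^r x$ begins with a letter less than~$t$, which
means that $\d_0^r x^-=0$. If $k$ were zero, we would get
$x^-=\e_0^r\d_0^r x^-=0$. Therefore $k\geq1$.

The chain map $hx$ is flat at~$k$ by Proposition~\ref{P3.5}, and the
simplicial identities show that its faces
$\d_{k-1}hx,\d_k hx,\d_{k+1}hx$ are $q,x,p$. Its coefficients add up
to~$1$. On a basis element omitting~$k$ it takes a value of~$x$. On a
basis element containing~$k$, the values of $\e_k x^-$ and
$\e_{k-1}x^+$ are nonnegative by the two consequences above. Thus
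$hx\in\Or(m+1,n)$.
\end{proof}

\begin{example} \label{X4.3}
The element $x=(0,1,1)-(1,1,1)+(1,2,3)$ of $\Or(2,3)$ has type $(3,0,1)$,
with $x^+=(1,2,3)$. We find that $hx=p\w_0(1,2,3)$, where
$$p=(0,1,1)-(1,1,1)+(1,1,3)=(0,1)\w_0(1,3).$$
Here $p$ has the same type as~$x$, but it is the lower-dimensional wedge
$h\d_1x$.
\end{example}

\begin{proposition} \label{P4.4}
In Definition~\ref{D4.1}, the type of a face $\d_i x$ is at most the
type of~$x$. If the types are equal, then $i\geq k$ and
$(\d_i x)^+=\d_i(x^+)$.
\end{proposition}

\begin{proof}
Each letter greater than~$t$ occupies the same positions in all the
words of $\d_i x$. The type of $\d_i x$ is therefore smaller than that
of~$x$ unless it has the form $(t,m-1-r',k')$, where $r'$ is the first
position in which $t$ occurs in a word of $\d_i x$. We have $r'\geq r$
if $i\geq r$, and $r'\geq r-1$ if $i<r$. So the type is again smaller
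unless $i<r$ and $r'=r-1$. In that case $(\d_i x)^\pm=\d_i(x^\pm)$. The
words of $\d_i(x^-)$ are constant on the positions $k-1,\ldots,r-1$ if
$i<k$, and on the positions $k,\ldots,r-1$ if $i\geq k$. Hence $k'<k$ if
$i<k$, and $k'\leq k$ if $i\geq k$.
\end{proof}

\begin{notation} \label{N4.5}
Given a type $(t,s,k)$, we write $T$ for the set of members of
$\Or(-,n)$ of that type, $S$ for the set of members of smaller type, and
$V$ for the set $\{\,hx:x\in T\,\}$.
\end{notation}

By Proposition~\ref{P4.4}, the sets $S$ and $S\cup T$ are closed under
faces.

\begin{proposition} \label{P4.6}
We have $V\subset T$. If $v\in V$, then $\d_i v\in S$ for $i<k$ and
$\d_i v\in S\cup V$ for $i>k$.
\end{proposition}

\begin{proof}
The operations~$\d_i$ with $i>k$ take $\im\e_{k-1}$ into $\im\e_{k-1}$.
By Proposition~\ref{P4.4}, it is therefore enough to show that
$$V=\{\,v\in T:v^+\in\im\e_{k-1}\,\}.$$

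Let $x\in T$. In passing from $x$ to $hx$ we repeat one letter less
than~$t$ in each word, so the letters greater than or equal to~$t$ move
one place to the right. No words merge, because $\e_{k-1}$ and~$\e_k$
are injective and the words of $\e_{k-1}x^+$ and $\e_k x^-$ are
distinguished by position $r+1$. The words of $\e_k x^-$ are constant on
the positions $k,\ldots,r+1$, and one of them has
$\alpha_{k-1}<\alpha_k$. Hence $hx\in T$ and $(hx)^+=\e_{k-1}x^+$.

Conversely, let $v\in T$ with $v^+\in\im\e_{k-1}$, and let $r$ now
denote the first position of~$t$ in the words of~$v$. The words of~$v^+$
have $\alpha_{k-1}=\alpha_k$ and $\alpha_{r-1}<\alpha_r$, so $k<r$ and
$v^-\in\im\e_k$. Thus $\d_k$ deletes a repeated letter less than~$t$
from each word of~$v$, reversing the process just described. It follows
that $x=\d_k v$ lies in~$T$, with $x^\pm=\d_k(v^\pm)$, and that $v=hx$.
\end{proof}

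\section{Freeness} \label{S5}

In this section $U$ is a set with complicial identities. We construct
morphisms $\Or(-,n)\to U$ one type at a time.

\begin{definition} \label{D5.1}
A \emph{partial morphism} is a dimension-preserving function~$f$, from a
subset of $\Or(-,n)$ closed under faces to~$U$, which commutes with
faces and \emph{preserves flatness}: if $x$ is flat at~$j$, then so is
$fx$.
\end{definition}

By~\eqref{E3.2}, a partial morphism satisfies $f(p\w_i q)=fp\w_i fq$
whenever $p\w_i q$ lies in its domain.

In the next three lemmas we fix a type $(t,s,k)$, use
Notation~\ref{N4.5}, and suppose that $f\colon S\to U$ is a partial
morphism. We first extend $f$ over~$V$, ignoring the $k$th faces.

\begin{lemma} \label{L5.2}
There is a unique function $F\colon S\cup V\to U$ extending~$f$ such that
\begin{equation} \label{E5.1}
Fv=F\d_{k+1}v\w_{k-1}F\d_{k-1}v\qquad(v\in V).
\end{equation}
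It commutes with~$\d_i$ for all $i\neq k$.
\end{lemma}

\begin{proof}
We use induction on dimension. Let $v=p\w_{k-1}q$ be in~$V$, so that
$p\in S\cup V$ and $q\in S$ by Proposition~\ref{P4.6}. Then
$$\d_{k-1}Fp=F\d_{k-1}p=f\d_k q=\d_k Fq,$$
so \eqref{E5.1} defines $Fv$. We have $\d_i Fv=F\d_i v$ for $i=k\pm1$
by~\eqref{E3.1}.

Put $(i',l)=(i,k-2)$ if $i<k-1$, and $(i',l)=(i-1,k-1)$ if $i>k+1$. In
either case $i'\neq k$, and axiom~(1) gives
$\d_i v=\d_{i'}p\w_l\d_{i'}q$. The function~$F$ preserves this wedge,
since either it lies in~$S$, or it lies in~$V$ and $l=k-1$. Hence
$$F\d_i v=F\d_{i'}p\w_l F\d_{i'}q=\d_{i'}Fp\w_l\d_{i'}Fq=\d_i Fv,$$
by the inductive hypothesis and axiom~(1) in~$U$.
\end{proof}

\begin{lemma} \label{L5.3}
The function~$F$ preserves flatness.
\end{lemma}

\begin{proof}
We again use induction on dimension. Let $v=hx=p\w_{k-1}q$ be a member
of~$V$ which is flat at~$j$. We must show that $Fv=Fp\w_{k-1}Fq$ is flat
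at~$j$, knowing that $Fp$ and $Fq$ are flat wherever $p$ and~$q$ are.
The case $j=k$ is trivial. In the following four cases, (F1) supplies
flatness of $p=\d_{k+1}v$ or $q=\d_{k-1}v$, and the stated rule in~$U$
finishes the argument.
\begin{center}
\begin{tabular}{lll}
$j\leq k-3$ & $p$ and $q$ are flat at $j$ & (F7)\\
$j=k-1$ & $p$ is flat at $k-1$ & (F4)\\
$j=k+1$ & $q$ is flat at $k$ & (F3)\\
$j\geq k+3$ & $p$ and $q$ are flat at $j-1$ & (F7)
\end{tabular}
\end{center}
For $j=k\pm2$ we use (F6) and the formulae~\eqref{E4.1}.

Let $j=k+2$. By~(F1), both $q$ and $x=\d_k v$ are flat at $k+1$. We need
$Fp$ to be crossed at~$k$, and by Proposition~\ref{P3.4} it is enough
for $p=\e_{k-1}\d_k x^++x^-$ to be flat at $k$ or $k+1$. If
$x^-\in\im\e_k$, then $p$ is flat at~$k$. Otherwise $k=r$, in the
notation of Definition~\ref{D4.1}, and some word~$\alpha$ of~$x^-$ has
$\alpha_k<\alpha_{k+1}=\alpha_{k+2}$. Every word~$\beta$ of~$x^+$ then
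has $\beta_{k+1}=\beta_{k+2}$, for otherwise $\beta_{k+2}$ would be a
letter greater than~$t$ occupying different sets of positions in
$\alpha$ and~$\beta$. Since $\e_{k-1}\d_k$ alters only position~$k$,
both summands of~$p$ are flat at $k+1$.

Let $j=k-2$. By~(F1), both $p$ and~$x$ are flat at $k-2$, and hence so
is~$x^+$. We need $fq$ to be crossed at $k-2$. Write $q=x^++y$, where
$y=\e_{k-1}\d_{k-1}x^-$. If $y\in\im\e_{k-2}$, then $q$ is flat at $k-2$
and Proposition~\ref{P3.4} applies. Otherwise, since the words of~$y$
come from words of~$x^-$ by copying position~$k$ into position $k-1$,
the element~$q$ has type $(t,s,k-1)$, with $q^+=x^+$ and $q^-=y$.
Proposition~\ref{P4.6} for this smaller type shows that $hq\in S$. By
Proposition~\ref{P4.2}, $q=\d_{k-1}hq$ and $hq=p'\w_{k-2}q'$, where
$$p'=\e_{k-2}\d_{k-1}x^++y,\qquad q'=x^++\e_{k-2}\d_{k-2}y.$$
Here $p'$ is flat at $k-1$ because $y\in\im\e_{k-1}$, and $q'$ is flat
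at $k-2$ because $x^+$ is. Therefore $fq=\d_{k-1}(fp'\w_{k-2}fq')$ is
crossed at $k-2$.
\end{proof}

The $k$th faces now tell us how to extend $f$ over~$T$.

\begin{lemma} \label{L5.4}
There is a unique partial morphism $g\colon S\cup T\to U$ extending~$f$.
\end{lemma}

\begin{proof}
Such a partial morphism satisfies~\eqref{E5.1}, so it agrees with~$F$
on~$V$. It must therefore be given by
$$gx=\d_k Fhx\qquad(x\in T).$$
Define the extension~$g$ by this formula, and note that
$g\d_k v=\d_k Fv$ for every $v\in S\cup V$ of dimension at least~$k$.
Let $x\in T$ and $v=hx=p\w_{k-1}q$.

To see that $g$ commutes with faces, we use Proposition~\ref{P4.6} and
Lemma~\ref{L5.2}. For $i<k$ we have $\d_i v\in S$, and
$$\d_i gx=\d_{k-1}\d_i Fv=\d_{k-1}f\d_i v=f\d_{k-1}\d_i v=g\d_i x.$$
For $i\geq k$ we have $\d_{i+1}v\in S\cup V$, and
$$\d_i gx=\d_k\d_{i+1}Fv=\d_k F\d_{i+1}v=g\d_k\d_{i+1}v=g\d_i x.$$

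Now let $x$ be flat at~$j$, so that $x^+$ and~$x^-$ are flat at~$j$. By
Proposition~\ref{P3.5}, $v$~is flat at~$j$ if $j\leq k-2$, and is flat
at $j+1$ if $j\geq k+1$. The same is true of $Fv$ by Lemma~\ref{L5.3},
so in both cases $gx=\d_k Fv$ is flat at~$j$ by~(F1). If $j=k-1$ or
$j=k$, then $p$ and~$q$ are flat at~$j$ by~\eqref{E4.1}. So are $Fp$ and
$Fq$, and $gx=\d_k(Fp\w_{k-1}Fq)$ is flat at~$j$ by~(F5).
\end{proof}

We arrive at Steiner's theorem \cite[Theorem~8.7]{SteU}.

\begin{theorem} \label{T5.5}
Let $n\geq0$. Then $\Or(-,n)$ is a set with complicial identities, and
it is free on~$\iota_n$: for every set with complicial identities~$U$
and every $u\in U_n$ there is exactly one morphism
$f\colon\Or(-,n)\to U$ with $f\iota_n=u$.
\end{theorem}

\begin{proof}
The first assertion is in Proposition~\ref{P3.6}.

There is a unique simplicial map $f_0\colon\Delta[n]\to U$ with
$f_0\iota_n=u$. A word which is flat at~$j$ is the image of a word under
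$\e_{j-1}$ or~$\e_j$, so $f_0$ is a partial morphism by~(F2).

We claim that, for each type~$\tau$, the map~$f_0$ has a unique
extension to a partial morphism on the elements of type at most~$\tau$.
The types are well-ordered, so we may assume this for the types smaller
than a given triple~$\tau$. The corresponding extensions are compatible,
by uniqueness, and together they give the unique extension to the
elements of type less than~$\tau$. Lemma~\ref{L5.4} then proves the
claim for~$\tau$. Taking the union over all types, we see that $f_0$
extends uniquely to a partial morphism $f\colon\Or(-,n)\to U$.

Any morphism sending $\iota_n$ to~$u$ is a partial morphism
extending~$f_0$, so it must be~$f$. On the other hand $f$ preserves
faces and wedges, so it remains to show that $f\e_i x=\e_i fx$. If $x$
has dimension zero, then $x$ and $\e_0x$ are words, and the equation
holds because $f_0$ is simplicial. If $x$ has positive dimension, then
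axiom~(2) expresses $\e_i x$ as a wedge of~$x$ with a degeneracy of a
face of~$x$, and it expresses $\e_i fx$ in the same way in terms of
$fx$. The equation follows by induction on dimension.
\end{proof}

\end{document}
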